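# ON THE SELF-SIMILARITY OF THE QCD CASCADE IN ANGLE AND ITS ABSENCE IN TRANSVERSE MOMENTUM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The factorial moments of the angular-ordered parton cascade are derived for arbitrary anisotropic partitions of rapidity, azimuth and transverse momentum. Full splitting functions, recoil, a cutoff and a running coupling are included. It is proved that, at every order and up to logarithms of the energy, these moments take the smallest values that geometry allows once the moments in square angular cells are given. The cascade is therefore isotropic in rapidity and azimuth, but it is not fractal in transverse momentum. For fixed coupling all intermittency indices are obtained in closed form. The self-affine cascade used for soft collisions violates the same law by a power of the partition number.

PACS numbers: 13.85.Hd, 13.87.-a, 12.38.Bx

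Keywords: Multiparticle production, Hard and soft processes, Parton cascade, Hurst exponent

---

Perturbative QCD describes a hard collision as a cascade of quark and gluon branchings. No such description exists for soft hadron-hadron collisions, where much of what is known comes from regularities in the data. A property that separates the two kinds of process is therefore valuable, especially if it can be derived on the hard side.

Liu, Liu and Liu [1] proposed such a property. From DELPHI data and a Jetset sample they concluded that the dynamical fluctuations in e⁺e⁻ annihilation are isotropic in rapidity $y$, azimuth $\varphi$ and transverse momentum $p_t$. The final state would then be a self-similar fractal, whereas that of a soft collision is self-affine. They attributed this to QCD branching on qualitative grounds.

In this paper the question is decided for the parton cascade at high energy. We prove a relation between the moments of any three-dimensional partition and those of square angular cells. It holds for all orders and all Hurst exponents. It establishes the isotropy found in [1] for the pair $(y,\varphi)$, and shows that this isotropy does not extend to $p_t$.

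We begin with what is known. Dynamical fluctuations are measured by the factorial moments of Białas and Peschanski [2]. The anisotropy of a partition with $M_a$ and $M_b$ bins in directions $a$ and $b$ is described by the Hurst exponent $H_{ab}=\ln M_a/\ln M_b$ [3]. Hadron-hadron data favour $H\neq1$ [4]. A later analysis of L3 data supported $H=1$ for all three pairs of directions in the full e⁺e⁻ sample [5].

Analytic calculations treat cones and rings around a jet axis, that is, angular cells of dimension $D=2$ and $D=1$. In the double logarithmic approximation with fixed coupling they give the indices $(q-1)(D-D_q)$, where $D_q=\gamma_0(q+1)/q$ and $\gamma_0^2=6\alpha_s/\pi$ [6–8]. Running coupling, subleading logarithms and energy conservation have also been considered [6–9]; see [10] for a comparison with data and the need to include recoil. More recently, particle-number observables have been related to light-ray operators [11]. We know of no calculation of the Hurst exponents from the cascade.

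Our proof uses the kind of integrals over trees that Falconer applied to self-affine measures [12], together with an inequality of Sidorenko [13]. Its main new step is a volume estimate for the cascade itself, which needs no smoothing of the angular ordering or of the cutoff.

The cascade is the standard coherent branching process [14] in small-angle kinematics. It starts from a quark or gluon of energy $E$ with opening angle $\Theta$. The direction of a parton is a complex number $x$, equal to zero for the initial parton. As the angle $\theta$ decreases from $\Theta$, a parton of type $a$ and energy $k$ branches with probability

$$
\frac{\alpha_s(k_t)}{\pi}\,P_{a\to a'a''}(z)\,dz\,\frac{d\theta}{\theta}\,\frac{d\psi}{2\pi},\qquad k_t=z(1-z)k\theta\ge Q_0 . \tag{1}
$$

The daughters have energies $zk$ and $(1-z)k$ and directions

$$
x+(1-z)b,\qquad x-zb,\qquad b=\theta e^{i\psi}. \tag{2}
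$$

They continue independently from the angle $\theta$. The splitting functions for quark → quark + gluon, gluon → two gluons and gluon → quark pair are

$$
C_F\frac{1+z^2}{1-z},\qquad C_A\Big[\frac z{1-z}+\frac{1-z}z+z(1-z)\Big],\qquad n_fT_R\big[z^2+(1-z)^2\big].
$$

Put $\eta=\ln[z/(1-z)]$. Each function $z(1-z)P(z)$ is bounded, and its logarithm has a bounded derivative in $\eta$. We assume that $\alpha_s$ and $d\ln\alpha_s/d\ln k_t$ are bounded for $k_t\ge Q_0$, which covers both fixed and running coupling. The large parameter is $L=\ln(E\Theta/Q_0)$.

By Eq. (2) the total momentum of the jet stays along $x=0$, which plays the role of the thrust axis. A final parton has $y=\ln(2/|x|)$, $\varphi=\arg x$ and $\xi=\ln p_t=\ln(k|x|)$. We count final partons in a window $W$. It consists of a ring $\rho\le|x|\le\rho_1\le\Theta$, with $\rho/\Theta<\rho_1/\Theta$ fixed, and of any interval in $\xi$ of length $\ell$ between $1$ and $2L$. Their number is $N$, and we assume $\langle N\rangle\ge1$.

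Divide $W$ equally in $y$, $\varphi$ and $\xi$ into $\mathcal M=M_yM_\varphi M_p$ cells. All partition numbers are powers of two not exceeding $e^L$. With $n^{[q]}=n(n-1)\cdots(n-q+1)$, the factorial moment is

$$
F_q(M_y,M_\varphi,M_p)=\frac{\mathcal M^{q-1}}{\langle N\rangle^q}\sum_{\rm cells}\langle n^{[q]}\rangle . \tag{3}
$$

For a flat single-particle distribution this is the moment used in [1]. The mean occupancy of a cell is $\bar n=\langle N\rangle/\mathcal M$. For the square angular partition $M\times M\times1$ define

$$
C_q(M)=\frac{M^{2(q-1)}}{\langle N\rangle^q}\sum_{\rm cells}\langle n^q\rangle\ \ge 1 . \tag{4}
$$

Let $M_<$ and $M_>$ be the smaller and the larger of $M_y$ and $M_\varphi$, and put

$$
\Phi_q=\max_{M_<\le M\le M_>}\Big(\frac{M_<}{M}\Big)^{q-1}C_q(M). \tag{5}
$$

This quantity is symmetric in $M_y$ and $M_\varphi$ and does not contain $M_p$.

The upper bound will involve a slightly larger jet. *Enlarging by $r$* means replacing $E$ and $\Theta$ by $Ee^r$ and $\Theta e^r$, and widening $W$ by $2r$ at both ends in $y$ and in $\xi$. The symbol $L$ keeps its original value. A superscript $+$ denotes enlargement by $\sigma=L^{-5}$, with the same angular grid and the same denominator $\langle N\rangle$.

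**Theorem 1.** *Let $q\ge2$ be an integer, $M_\varphi\ge4$, and $L$ sufficiently large.*

*(a) For any particle distribution whatever,*
$$
F_q\ \ge\ 2^{-q}\big[\Phi_q-(2q/\bar n)^{q-1}\big]. \tag{6}
$$

*(b) For the cascade,*
$$
F_q\ \le\ L^{30q}\,\Phi_q^++1 . \tag{7}
$$

*(c) Consider the jets enlarged by $r\in[0,1]$, with $\langle N\rangle\ge1$ throughout. Except for a set of $r$ of measure $O(1/L)$, all partitions with $\bar n\ge4q$ satisfy*
$$
2^{-q-1}\,\Phi_q\ \le\ F_q(M_y,M_\varphi,M_p)\ \le\ L^{30q+1}\,\Phi_q . \tag{8}
$$

Below, $C$ and $c$ denote positive constants independent of $L$ and of the partition. Two elementary facts will be used. The first is

$$
n^q\ \ge\ n^{[q]}\ \ge\ 2^{-q}\big[n^q-(2q)^{q-1}n\big], \tag{9}
$$

as is seen by treating $n\ge2q$ and $n<2q$ separately. The second concerns two grids whose cell sides agree within fixed factors. Their values of $\sum n^q$ also agree within a fixed factor, because each cell of one meets a bounded number of cells of the other. We call this a *change of grid*.

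*Proof of (a).* Suppose $M_y\le M\le M_\varphi$; the other case is symmetric. A cell of the partition $(M_y,M,1)$ consists of $M_\varphi M_p/M$ cells of the given partition. It is also a union of cells of $(M,M,1)$. Hölder's inequality and the superadditivity of $n^q$ give

$$
\sum_{(M_y,M_\varphi,M_p)}n^q\ \ge\ \Big(\frac{M}{M_\varphi M_p}\Big)^{q-1}\sum_{(M,M,1)}n^q .
$$

Together with Eq. (9) this proves Eq. (6). ∎

*Proof of (b).* There are five steps.

*(i) Long lines are negligible.* Assign to a parton the level $u=\ln(k\theta/Q_0)$. The cutoff implies $|\eta|\le u$, so its total branching rate per unit $\ln\theta$ is $O(L)$. Branchings occur in a range of $\ln\theta$ of length $O(L)$. The mean number of vertices in the $m$th generation is therefore at most $(CL^2)^m/m!$. For $m=\lceil KL^2\rceil$ with a large constant $K$, this is below $e^{-m}$.

Every daughter has $u\ge0$ at birth, so energy conservation limits the total multiplicity to $e^{L+O(1)}$. Events containing a line of $m$ vertices thus contribute less than $e^{-L^2}$ to any sum over $q$-tuples of partons. On shorter lines, the descendants of a parton present at angle $\theta$ stay within $m\theta$ of its direction.

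*(ii) Skeletons.* The sum $\sum n^{[q]}$ counts ordered $q$-tuples of distinct partons lying in a common cell. The ancestral lines of a tuple form a *skeleton*. At exactly $q-1$ of its vertices, the *forks*, both daughters belong to the skeleton.

Fix the shape, flavours and labels of a skeleton whose lines have fewer than $m$ vertices. Let $\omega$ collect the variables $(\ln\theta_v,\psi_v,\eta_v)$ of its vertices. The daughters outside the skeleton evolve with total probability one. The mean number of such skeletons therefore has the density

$$
w(\omega)=\prod_{v}\frac{\alpha_s(k_{t,v})}{2\pi^2}\,z_v(1-z_v)P(z_v)\ \prod_{\rm segments}e^{S_a(u_{\rm end})-S_a(u_{\rm start})} \tag{10}
$$

on the region where the angles are ordered and every $k_{t,v}\ge Q_0$. Here $S_a(u)$ is the integral of the total branching rate up to level $u$, and $S_a(u_{\rm end})=0$ on a final segment. Note that $0\le S_a'\le CL$. Let $\mathcal A$ be the part of this region in which the $q$ final partons share a cell of $W$.

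*(iii) A small shift of the skeleton.* Put $\epsilon=L^{-8}$, and let $\kappa_v$ be the number of forks among the strict descendants of $v$. Define $\omega'=T_s\omega$ by

$$
\ln\theta_v'=\ln\theta_v+\epsilon\kappa_v+s_0+s_v,\qquad
\psi_v'=\psi_v+\tilde s_0+\tilde s_v,\qquad
\eta_v'=\eta_v+\hat s_v . \tag{11}
$$

The parameters $s_v,\tilde s_v,\hat s_v$ vanish unless $v$ is a fork. The remaining $3q-1$ parameters each range over $(0,\epsilon)$. We regard $\omega'$ as a skeleton of the enlarged jet.

This skeleton is allowed. The increase of $\ln\theta$ at a vertex is at least that at its children, so the ordering is preserved. The increase is at most $q\epsilon\le\sigma$, so $\theta'_v\le\Theta^+$. Each $\ln k_{t,v}$ increases by at least $\sigma-q\epsilon\ge0$, so the cutoff is respected.

Eq. (10) has $O(m)$ factors, and the logarithm of each changes by $O(L\sigma)$. Since $mL\sigma\to0$, we have $w(\omega)\le Cw^+(\omega')$. The final partons move by $O(m\epsilon\Theta)=O(L^{-6}\Theta)$, and their values of $\ln k$ change by $\sigma+O(\epsilon)$. If $\omega\in\mathcal A$, they therefore lie in $W^+$ after the shift.

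Each $T_s$ is a translation. Averaging over $s$ gives

$$
\int_{\mathcal A}w\,d\omega\ \le\ C\epsilon^{-(3q-1)}\int d\omega'\,w^+(\omega')\,J(\omega'),\qquad
J(\omega')={\rm vol}\{s:\ T_s^{-1}\omega'\in\mathcal A\}. \tag{12}
$$

*(iv) The volume $J$.* Fix $\omega'$. In place of $s$ use the complex number $\zeta=e^{-s_0-i\tilde s_0}$ and the fork variables $b_v,\eta_v$ of $\omega=T_s^{-1}\omega'$. Then

$$
ds\le C\,d^2\zeta\prod_{\rm forks}\frac{d^2b_v\,d\eta_v}{\theta_v'^{\,2}} .
$$

By Eq. (2), the final directions in $\omega$ are

$$
x_j=\zeta X_j+\sum_{\text{forks }v\text{ on line }j}\beta_{jv}\,b_v,\qquad \beta_{jv}=1-z_v\ \text{ or }\ -z_v . \tag{13}
$$

The numbers $X_j$ come from the other vertices and depend only on $\omega'$.

Let $a_j$ be the product of the energy fractions at the forks on line $j$, so that $\sum a_j=1$. The fork terms cancel in the mean:

$$
\bar x=\sum_ja_jx_j=\zeta\bar X,\qquad \bar X=\sum_ja_jX_j .
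$$

For each fork $v$ choose labels $i(v)$ and $j(v)$ descending from its first and second daughter. These $q-1$ pairs are the edges of a tree $\mathcal T$ on $\{1,\dots,q\}$. The difference $x_{i(v)}-x_{j(v)}$ equals $b_v$ plus terms involving only $\zeta$ and later forks.

At fixed $\eta$, the linear map from $(\zeta,b)$ to $\bar x$ and these differences is thus triangular, with complex determinant $\bar X$. The map from $(x_1,\dots,x_q)$ to the same quantities has determinant $\pm1$. Hence

$$
\prod_jd^2x_j=|\bar X|^2\,d^2\zeta\prod_{\rm forks}d^2b_v .
$$

On $\mathcal A$ all the $x_j$ lie in one sector of opening at most $\pi/2$, because $M_\varphi\ge4$. Therefore $|\bar X|\ge|\bar x|\ge\rho/\sqrt2$.

We now integrate over $\eta$ at fixed $x_j$. The difference $\xi_{i(v)}-\xi_{j(v)}$ equals $\eta_v+\ln|x_{i(v)}/x_{j(v)}|$ plus terms that vary only with the $\eta$ of later forks. Its modulus must be at most $\ell/M_p$. Integrating from the earliest fork onwards gives at most $(2\ell/M_p)^{q-1}$.

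Finally, all the $x_j$ lie in one angular cell, and $|x_{i(v)}-x_{j(v)}|\le2m\theta_v'$. The coordinates $(y,\varphi)$ have bounded distortion on the ring. A cell therefore meets a disc of radius $R$ in an area at most $CR^2V(R/\rho)$, where

$$
V(d)=\min\Big(1,\frac1{M_yd}\Big)\min\Big(1,\frac1{M_\varphi d}\Big). \tag{14}
$$

Integrate over the $x_j$ by removing the end points of $\mathcal T$ one at a time. The last integration, summed over cells, gives the area $O(\rho^2)$ of the ring, which compensates $|\bar X|^{-2}$. The result is

$$
J(\omega')\ \le\ C\Big(\frac{m^2\ell}{M_p}\Big)^{q-1}\prod_{\rm forks}V(2m\theta_v'/\rho). \tag{15}
$$

*(v) The sum over skeletons.* The function $V$ is non-increasing, and $|x'_{i(v)}-x'_{j(v)}|\le2m\theta'_v$. Each factor in Eq. (15) may therefore be replaced by $V_{ij}=V(|x'_i-x'_j|/\rho)$. Summing Eq. (12) over skeletons gives

$$
\sum_{\rm cells}\langle n^{[q]}\rangle\le C\epsilon^{-(3q-1)}\Big(\frac{m^2\ell}{M_p}\Big)^{q-1}\sum_{\mathcal T}\Big\langle\sum_{i_1,\dots,i_q\in W^+}\ \prod_{(\alpha\beta)\in\mathcal T}V_{i_\alpha i_\beta}\Big\rangle^{\!+}+e^{-L^2}. \tag{16}
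$$

There are $q^{q-2}$ trees $\mathcal T$. For any symmetric non-negative $V_{ij}$ with $U_i=\sum_jV_{ij}>0$, Sidorenko's inequality states that

$$
\sum_{i_1,\dots,i_q}\ \prod_{(\alpha\beta)\in\mathcal T}V_{i_\alpha i_\beta}\ \le\ \sum_iU_i^{\,q-1}. \tag{17}
$$

Its proof is short (cf. [15]). Choose $i_1$ with probability proportional to $U_i$, and move along $\mathcal T$ with transition probabilities $V_{ij}/U_i$. Every $i_\alpha$ then has the same distribution. The left side equals $\sum_iU_i$ times the mean of $\prod_\alpha U_{i_\alpha}^{d_\alpha-1}$, where $d_\alpha$ are the degrees in $\mathcal T$. Since $\sum(d_\alpha-1)=q-2$, Hölder's inequality gives Eq. (17).

Choose a constant $d_0\ge2$ such that $d_0\rho$ exceeds both $\Theta^+$ and the diameter of the enlarged ring. For $d\le d_0$,

$$
V(d)\le\sum_{M=1,2,4,\dots,M_>}V(1/M)\,\mathbf 1(d\le d_0/M). \tag{18}
$$

This sum has $O(L)$ terms. A disc of radius $d_0\rho/M$ meets a bounded number of cells of the $M\times M$ grid. Hence

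$$
\Big\langle\sum_iU_i^{\,q-1}\Big\rangle^{\!+}\le CL^{q-1}\max_{M\le M_>}V(1/M)^{q-1}\sum_{(M,M,1)}\langle n^q\rangle^+ .
$$

We have $M_yM_\varphi V(1/M)=\min(M,M_y)\min(M,M_\varphi)$. Inserting these estimates into Eq. (3) and collecting the powers of $L$ gives

$$
F_q\le CL^{30q-14}\max_{M\le M_>}\Big[\frac{\min(M,M_y)\min(M,M_\varphi)}{M^2}\Big]^{q-1}C_q^+(M)+1 . \tag{19}
$$

For $M\ge M_<$ the bracket is $M_</M$. For $M<M_<$ it is one, and $C_q^+(M)\le C_q^+(M_<)$ by Hölder's inequality. This proves Eq. (7). ∎

*Proof of (c).* By a change of grid we may use the same $M\times M$ grid for all $r$. Let $g(r)$ be $\sum\langle n^q\rangle$, counting only partons whose lines have fewer than $m$ vertices. By step (i), the omitted part is below $e^{-L^2}$ and $\tfrac12\le g\le e^{2qL}$.

Increase $r$ by $\Delta r$ at fixed $\omega$. An allowed skeleton remains allowed, and its partons remain in the window and in the same angular cells. Its density (10) changes by a factor $e^{O(L^3\Delta r)}$. The function $h(r)=\ln g(r)+CL^3r$ is therefore increasing, with total increase $O(L^3)$. It follows that

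$$
\int_0^1[h(r+\sigma)-h(r)]\,dr=O(\sigma L^3)=O(L^{-2}).
$$

Thus $g(r+\sigma)\le e\,g(r)$ outside a set of measure $O(L^{-2})$. There are $O(L)$ values of $M$, so $\Phi_q^+\le C\Phi_q$ for all partitions outside a set of measure $O(1/L)$. Eq. (8) now follows from Eqs. (6) and (7), since $\Phi_q\ge1$. ∎

Eq. (8) says that, up to logarithms, the moments are unchanged when $M_y$ and $M_\varphi$ are exchanged, and do not depend on $M_p$. If they were also symmetric under exchanges involving $M_p$, they would depend on none of the partition numbers. The cascade could thus be self-similar in three dimensions only by having no intermittency at all.

The statement is not empty for running coupling. The mean multiplicity then grows like $\exp({\rm const}\sqrt L)$, faster than any power of $L$.

A change of grid may also depend on the event. For $\bar n\ge4q$, Eq. (9) then shows that measuring $\varphi$ from the minor axis alters $F_q$ by at most a constant factor. The sensitivity to this choice noticed in [1] cannot affect the indices.

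We now compute the indices for fixed coupling. For $\nu>0$ consider the $2\times2$ matrix that acts on a vector $e=(e_{\rm quark},e_{\rm gluon})$ by

$$
e_a\ \longmapsto\ \frac{\alpha_s}\pi\sum_{a\to a'a''}\int_0^1dz\,P(z)\big[z^\nu e_{a'}+(1-z)^\nu e_{a''}-e_a\big]. \tag{20}
$$

This is the singlet DGLAP matrix at moment $1+\nu$. Its largest eigenvalue $\Gamma(\nu)$ has a positive eigenvector $e(\nu)$. The function $\Gamma$ is continuous and decreasing, diverges as $\nu\to0$, and vanishes at $\nu=1$. Put $\tau(\nu)=\nu-\Gamma(\nu)$, and define $\gamma\in(0,1)$ and $D_q>0$ by

$$
\tau(\gamma)=0,\qquad D_q=\frac{\tau(q\gamma)}{q-1}. \tag{21}
$$

At small coupling $\Gamma(\nu)=\gamma_0^2/\nu+O(\alpha_s)$, so that $D_q=\gamma_0(q+1)/q+O(\alpha_s)$, in agreement with [6–8]. The subjet moments from which Eq. (21) will be obtained are also the basis of those papers.

**Theorem 2.** *Let $\alpha_s$ be fixed, and let $W$ contain the whole range of $p_t$. Let $M_\varphi\ge4$ and $M_a=e^{h_aL+o(L)}$, with $h_y+h_\varphi+h_p<\gamma$. Write $h_<$ and $h_>$ for the smaller and the larger of $h_y$ and $h_\varphi$. Then*

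$$
\lim_{L\to\infty}\frac{\ln F_q}{(q-1)L}=
\begin{cases}
h_<+(1-D_q)\,h_>, & D_q\le1,\\
(2-D_q)\,h_<, & 1\le D_q\le2,\\
0, & D_q\ge2 .
\end{cases} \tag{22}
$$

*Proof.* Put $t=\ln(\Theta/\theta)$, and write $\doteq$ for equality up to a factor $e^{o(L)}$. Let $N_i$ be the number of final descendants of a parton $i$ present at $t$, and let $N_{\rm tot}$ be the total multiplicity. We first show that, uniformly for $0\le t\le L$,

$$
\langle N_{\rm tot}\rangle\doteq e^{\gamma L},\qquad
Z_q(t)\equiv\Big\langle\sum_iN_i^q\Big\rangle\doteq e^{q\gamma L-(q-1)D_qt}+e^{\gamma L}. \tag{23}
$$

Give a parton the weight $f_\nu=e_a(\nu)e^{\nu u}$. Between branchings $u$ decreases at unit rate. By Eq. (20), the mean weight of a parton and its offspring changes at the relative rate $-\tau(\nu)+O(e^{-\min(\nu,1)u})$, the error being due to the cutoff.

Given $\delta>0$, choose $u_0$ so that the error is below $\delta$ for $u>u_0$. *Freeze* a parton, with its weight, as soon as $u\le u_0$. A frozen parton has $0\le u\le u_0$ and produces between $1$ and $e^{u_0}$ final partons. In the end all partons are frozen, and their total weight is comparable with $N_{\rm tot}$.

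For small $\delta$ the mean total weight decreases if $\nu>\gamma$ and increases if $\nu<\gamma$. For any $0<\gamma_-<\gamma<\gamma_+$, a parton of level $u\ge0$ therefore has

$$
c\,e^{\gamma_-u}\le\langle N_{\rm tot}\rangle\le C\,e^{\gamma_+u}.
$$

Now let $\nu>\gamma$, and let $Y_\nu(t)$ be the mean weight of the partons not yet frozen. Then

$$
c\,e^{\nu u-(\tau(\nu)+\delta)t}-C\langle N_{\rm tot}\rangle\ \le\ Y_\nu(t)\ \le\ C\,e^{\nu u-(\tau(\nu)-\delta)t}. \tag{24}
$$

The upper bound follows directly from the rate. For the lower bound, multiply each weight by $e^{(\tau(\nu)+\delta)t}$, stopping this factor also at freezing. The mean of the resulting sum increases, and its frozen part is at most $Ce^{(\tau(\nu)+\delta)t}\langle N_{\rm tot}\rangle$.

Next, $\langle N_{\rm tot}^{[j]}\rangle\le Ce^{j\gamma_+u}$ for every $j$, by induction. Tuples descending from one frozen parton contribute at most $C\langle N_{\rm tot}\rangle$. Every other tuple first separates at the branching of an unfrozen parton. By the induction hypothesis, the rate of such separations is at most $Cf_{j\gamma_+}$, since $\int P\,z^{i\gamma_+}(1-z)^{(j-i)\gamma_+}dz$ converges for $0<i<j$. These tuples contribute at most $C\int_0^\infty Y_{j\gamma_+}\,dt\le Ce^{j\gamma_+u}$, as required.

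This bound and Jensen's inequality give

$$
\max\{cY_{q\gamma_-}(t),\langle N_{\rm tot}\rangle\}\ \le\ Z_q(t)\ \le\ CY_{q\gamma_+}(t)+C\langle N_{\rm tot}\rangle .
$$

Inserting Eq. (24) with $u=L$ and letting $\gamma_\pm\to\gamma$, $\delta\to0$ proves Eq. (23) for either initial flavour.

We next place a subjet in the window. Follow one line up to $t_0=3\ln L$. Require exactly one branching with $\min(z,1-z)>L^{-3}$, and require it to send a daughter with a finite energy fraction well inside the ring. Follow that daughter there, and the harder daughter at all other branchings.

The excluded branchings have rate $O(\ln L)$, so this event has probability at least $e^{-O(\ln^2L)}$. Apart from the long lines of step (i), the remaining recoils and the size of the subjet at $t_0$ are $O(mL^{-3}\Theta)=O(\Theta/L)$. The subjet therefore lies in $W$, and its level is $L-O(\ln L)$. In particular $\langle N\rangle\doteq e^{\gamma L}$, so $\bar n\to\infty$.

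At $t=t_0+\ln M$, each subjet descending from this one meets a bounded number of cells of the $M\times M$ grid. Eq. (23) gives

$$
C_q(M)\ge e^{-o(L)}M^{(q-1)(2-D_q)} .
$$

Eq. (6), with $M=M_>$ or $M=M_<$ and with $C_q\ge1$, now gives the lower bound in Eq. (22).

For the upper bound return to Eq. (15). Use the kernel $V_{ij}=V(\theta_{ij}/\rho)$, where $\theta_{ij}$ is the angle at which partons $i$ and $j$ separated and $V_{ii}=1$. Eqs. (16)–(18) remain valid. The partons with $\theta_{ij}\le d_0\rho/M$ form the subjet of $i$ at $t=\ln M+O(1)$. Eq. (23) then gives

$$
F_q\le e^{o(L)}\max_{M\le M_>}\big[\min(M,M_y)\min(M,M_\varphi)\big]^{q-1}\big[M^{-(q-1)D_q}+e^{-(q-1)\gamma L}\big]+1 .
$$

The second term in the last bracket contributes at most $e^{o(L)}$, because $h_y+h_\varphi<\gamma$. The first is largest at $M=M_>$, $M_<$ or $1$ in the three cases of Eq. (22). ∎

Some special cases are collected in Table I. A dash stands for a bounded partition number.

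**Table I.** The limit of $\ln F_q/[(q-1)\ln M]$ for fixed coupling.

| $(M_y,M_\varphi,M_p)$ | $D_q\le1$ | $1\le D_q\le2$ |
|---|---|---|
| $(M,-,-)$ or $(-,M,-)$ | $1-D_q$ | $0$ |
| $(-,-,M)$ | $0$ | $0$ |
| $(M,-,M)$ or $(-,M,M)$ | $1-D_q$ | $0$ |
| $(M,M,-)$ or $(M,M,M)$ | $2-D_q$ | $2-D_q$ |
| $(M^H,M,M_p)$ or $(M,M^H,M_p)$, $H\le1$ | $H+1-D_q$ | $H(2-D_q)$ |

The partition $(M,M,M)$ gives a power law, as observed in [1,5]. So does every other partition, however. At high energy a straight log-log plot does not by itself identify the Hurst exponent. What identifies it is the change of slope in Eq. (22). For every order with $D_q<2$, this occurs on the line $h_y=h_\varphi$ and nowhere else. In this sense $H_{y\varphi}=1$ exactly, while no such line involves $p_t$.

The self-affine cascade used for soft collisions [3] behaves differently. At each step, cut every cell of the $(y,\varphi)$ plane into $\lambda_y\times\lambda_\varphi$ parts, with $\lambda_y<\lambda_\varphi$. Multiply the density in each part by an independent factor of mean $1$ and mean square $\mu$, where $1<\mu<\lambda_y$. After many steps, let the particles be Poisson distributed with a large mean density.

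For $M_y=\lambda_y^a$ and $M_\varphi=\lambda_\varphi^b$, the moment $F_2$ is the mean of $\mu^G$. Here $G$ is the number of steps during which two random points of a cell remain in the same part. We have $G\ge\min(a,b)$, and each further step is shared with probability at most $1/\lambda_y$. Hence, up to constant factors,

$$
F_2\simeq\mu^{\min(a,b)}=\min\big(M_y^{\,d/H},M_\varphi^{\,d}\big),\qquad
H=\frac{\ln\lambda_y}{\ln\lambda_\varphi},\quad d=\frac{\ln\mu}{\ln\lambda_\varphi}<1 . \tag{25}
$$

The change of slope now lies at the true Hurst exponent $H<1$. For the partition $(M^H,M)$ we have $F_2\simeq M^d$, whereas Eq. (5) gives $\Phi_2\simeq M^{Hd}$. The ratio $F_2/\Phi_2$ grows like $M^{(1-H)d}$, while in the QCD cascade it is bounded by logarithms.

In conclusion, the isotropy of hard processes, previously inferred from fits at one energy, has been derived for the angular-ordered parton cascade and given a precise form. At every order the cascade attains, up to logarithms, the lower bound (6) that holds for all particle distributions. Self-affine cascades exceed this bound by a power. The isotropy is two-dimensional: dividing the transverse momentum adds nothing to the intermittency indices.

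These results are asymptotic and concern partons in a ring at a fixed angle from the jet axis. Hadronization, spin correlations and wide-angle interference are not included, and the powers of $L$ in Theorem 1 are far too large to give numerical bounds at 91 GeV. The results therefore do not contradict the hadronic fits of [1,5]. They show that the apparent equivalence of $p_t$ with the two angles in those fits is not an asymptotic property of QCD branching.

The reason can be seen in Eq. (1). A branching is described by three numbers. Two of them enter through $d^2b/|b|^2$, which is singular at small separation and has no preferred direction. The map to $(y,\varphi)$ is conformal, so this gives the same scaling in rapidity and azimuth. The third number, the logarithm $\eta$ of the energy ratio, has a bounded density however small the angle is. Successive branchings bring partons ever closer in direction, but no closer in the ratio of their momenta.
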